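\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Sharp asymptotic flatness of $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rate at which a bounded $p$-harmonic function on an exterior domain of $\R^n$ approaches its limit at infinity, for $2\le n\le 6$ and every $p>n$. It is the rate of the $p$-harmonic dipole, and no assumption is made on sign or symmetry. We also obtain the sharp one-sided growth condition under which a sign-changing $p$-harmonic function is bounded near an isolated singularity. The proof combines a two-point maximum principle on concentric spheres with a gradient bound. For $n\ge 7$ we obtain a rate which may not be optimal, and we show that no nonzero homogeneous solution decays more slowly than the dipole.
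\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For $n\ge 2$ and $p>n$, Morrey's inequality bounds the $1-n/p$ H\"older seminorm of a function on $\R^n$ by the $L^p$ norm of its gradient. One can therefore minimize $\int_{\R^n}|Du|^pdx$ with the values of $u$ prescribed at finitely many points. The minimizers solve
\be\label{Multipole}
-\Delta_pu=\sum^N_{i=1}c_i\delta_{x_i},
\ee
where $\Delta_pu:=\text{div}(|Du|^{p-2}Du)$, and for $N=2$ they are the extremals of Morrey's inequality \cite{HS1}. Hynd and Seuffert \cite{HS2} proved that these minimizers are bounded. They also proved that every bounded $p$-harmonic function on $\R^n\setminus\overline{B_1}$ approaches a limit $u(\infty)$ at an algebraic rate:
\be\label{HSDecay}
|u(x)-u(\infty)|\le \frac{A\|u\|_\infty}{|x|^\alpha},\quad |x|>1,
\ee
for some $A,\alpha>0$ depending on $n$ and $p$. The existence of the limit goes back to Serrin \cite{Ser65}.

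The exponent in \eqref{HSDecay} comes from a Harnack constant. Hynd, Larson and Lindgren \cite{HLL} later gave an explicit exponent for Morrey extremals. They used that a normalized extremal is odd in $x_n$ and positive for $x_n>0$, which allows a comparison in a half-space. A general solution has no such structure. Its nodal set is unknown and can change from one scale to the next. In this note, we determine the best exponent in \eqref{HSDecay} in dimensions $n\le 6$.

The answer involves the {\it dipole}
\be\label{Dipole}
U(x)=|x|^{-\beta}\phi(\theta),\qquad \sin\theta=\frac{x_n}{|x|}.
\ee
This function is $p$-harmonic in $\R^n\setminus\{0\}$, odd in $x_n$, and positive for $x_n>0$. It exists for exactly one $\beta=\beta(n,p)>0$ \cite{LMTW,PV}. Llorente, Manfredi, Troy and Wu (Theorem 1.1 and Corollary 1.3 of \cite{LMTW}) showed that
\be\label{BetaBounds}
\frac{n-1}{p-1}\le\beta\le\frac{p+n-3}{2p-3}<1 .
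\ee
In the plane, $\beta(2,p)=\big(3-p+2\sqrt{p^2-3p+3}\big)/(3(p-1))$ \cite{Aro}. The result of \cite{HLL} is that Morrey extremals in any dimension decay with every exponent below $\beta(2,p)$.

\begin{thm}\label{mainThm}
Suppose $2\le n\le 6$ and $p>n$. There is a constant $A=A(n,p)$ such that each bounded $p$-harmonic function $u$ on $\R^n\setminus\overline{B_1}$ satisfies
\be\label{SharpDecay}
|u(x)-u(\infty)|\le \frac{A\|u\|_\infty}{|x|^\beta}\quad (|x|>1),\qquad
|Du(x)|\le \frac{A\|u\|_\infty}{|x|^{\beta+1}}\quad (|x|\ge 2).
\ee
Moreover,
\be\label{ExplicitDecay}
\osc_{|x|\ge r}u\le \pi s\left(\frac sr\right)^{\beta}\max_{|x|=s}|Du|,\quad 1<s\le r.
\ee
\end{thm}

The dipole shows that $\beta$ cannot be replaced by a larger number. The same exponent governs isolated singularities. For $p>n$, a positive $p$-harmonic function on a punctured ball is bounded near the puncture, as is known from the work of Serrin \cite{Ser64,Ser65}. Our second theorem says how far positivity can be relaxed. We write $u^-=\max\{-u,0\}$.

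\begin{thm}\label{SingThm}
Suppose $2\le n\le 6$, $p>n$, and $u$ is $p$-harmonic in $B_2\setminus\{0\}$. If
\be\label{OneSided}
\liminf_{r\rightarrow 0^+}\Big(r^\beta\max_{|x|=r}u^-\Big)=0,
\ee
then $u$ extends continuously to $B_2$ and $-\Delta_pu=c\delta_0$ for some $c\in\R$.
\end{thm}

The dipole also shows that finiteness of the limit in \eqref{OneSided} would not suffice. In the plane, isolated singularities were classified by Manfredi \cite{Man} and Janfalk \cite{Jan} with the hodograph method, so the new cases of these theorems are $3\le n\le 6$.

We do not know whether the two theorems hold for $n\ge 7$. To state what we can prove there, let $\hat\beta$ be the largest $\alpha\in(0,\beta]$ which satisfies at least one of the inequalities
\begin{align}
(p-2)\alpha^2+(p-n)\alpha&\le n-2,\label{AdmOne}\\
(n-4)(p-2)-4&\le \frac{p-n}{\alpha}+\frac{n-2}{\alpha^2}.\label{AdmTwo}
\end{align}

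\begin{thm}\label{HighThm}
Suppose $n\ge 2$ and $p>n$.
\begin{enumerate}[(i)]
\item The statements of Theorems \ref{mainThm} and \ref{SingThm} hold with $\hat\beta$ in place of $\beta$.
\item If $0<\alpha<\beta$, no nonzero $p$-harmonic function on $\R^n\setminus\{0\}$ is homogeneous of degree $-\alpha$.
\end{enumerate}
\end{thm}

For $\alpha\le1$, the right side of \eqref{AdmTwo} is at least $p-2$. Hence $\hat\beta=\beta$ for $n\le5$, and we verify in the appendix that $\hat\beta=\beta$ for $n=6$. So it is enough to prove Theorem \ref{HighThm}. For $n\ge7$, we have $\hat\beta\ge\min\{\beta,1/(n-4)\}$, and $\hat\beta/\beta\rightarrow1$ as $p\rightarrow n^+$.

Our approach is to compare the modulus of continuity of $u$ on each sphere $|x|=r$ with that of the dipole. At two touching points, the tangential derivatives of $u$ are determined. Only the difference of the two radial derivatives is determined, however, so the coefficients of the equation at these points do not match. The main computation, Lemma \ref{AlgLem}, shows that the mismatch has a favorable sign as long as it is not too large. We control its size with a gradient bound when the points are close, and with a barrier when they are far apart.

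We build the modulus in section 2 and prove the maximum principles in section 3. Sections 4, 5 and 6 treat decay, isolated singularities and homogeneous solutions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dipole and a modulus of continuity}
From now on, $p>n\ge2$ are fixed. We set
$$
q:=p-1,\qquad m:=n-2,\qquad d:=p-n=q-1-m,\qquad \gamma:=\frac dq\in(0,1).
$$
For $\alpha\in(0,1)$, we also set
\be\label{Constants}
h=h(\alpha):=(q-1)\alpha+d,\qquad \mu:=\frac{\gamma}{\alpha},\qquad \Gamma:=\left(1+\frac{1-\gamma}{1+\mu}\right)^{1/2}
\ee
and
$$
K_\alpha(\theta,\sigma):=\alpha\sigma+\frac{1+\sigma^2}{q+\sigma^2}\,\big(h\sigma-m\tan\theta\big)^+ .
$$
The function $K_\alpha$ extends continuously to $[0,\pi/2]\times[0,\infty)$ and is locally Lipschitz in $\sigma$. Note that $h-m\alpha=d(1+\alpha)$.

\subsection{Cylindrical coordinates}
Write $x=e^t\xi$ with $t\in\R$ and $\xi\in S:=S^{n-1}$, and give $\R\times S$ the product metric. We use $\nabla$, $\nabla^2$ and $\Delta$ for the operators of this metric, $\nabla_S$ for the gradient in $\xi$, and $\dist$ for the distance on $S$. Thus $|\nabla u|=|x||Du|$. A {\it solution} will mean a $p$-harmonic function in these coordinates. Translations in $t$ preserve solutions.

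Solutions have locally H\"older continuous gradients \cite{Ural,Lew}, and
\be\label{Interior}
\|\nabla u\|_{C^{\epsilon_0}([t-\frac12,t+\frac12]\times S)}\le C\osc_{(t-1,t+1)\times S}u
\ee
for some $\epsilon_0,C>0$ depending on $n$ and $p$. Where $\nabla u\ne0$, a solution is smooth and satisfies
\be\label{CylPDE}
\Delta u+(q-1)\nabla^2u(\nu,\nu)=d\,u_t,\qquad \nu:=\frac{\nabla u}{|\nabla u|}.
\ee
Suppose $u=e^{-\alpha t}\omega(\theta)$ depends only on $t$ and the latitude $\theta$, with $\omega'>0$. In terms of
\be\label{SigmaKappa}
\sigma:=\frac{\alpha\omega}{\omega'}\quad\text{and}\quad \kappa:=-\frac{\omega''}{\omega'},\qquad\text{which satisfy}\quad \sigma'=\alpha+\kappa\sigma,
\ee
equation \eqref{CylPDE} reads
\be\label{ProfileODE}
\kappa=\alpha\sigma+\frac{1+\sigma^2}{q+\sigma^2}\,(h\sigma-m\tan\theta).
\ee

\subsection{The dipole}
By Theorems 1.2 and 4.1 of \cite{LMTW}, the profile in \eqref{Dipole} belongs to $C^2([0,\pi/2])$ and satisfies $\phi(0)=0$, $\phi'>0$ on $[0,\pi/2)$, and $\phi'(\pi/2)=0$. Let $\sigma_*$ and $\kappa_*$ be the functions \eqref{SigmaKappa} for $\omega=\phi$ and $\alpha=\beta$.

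\begin{lem}\label{DipoleLem}
On $(0,\pi/2)$, we have $\sigma_*\le\beta\tan\theta$ and $\kappa_*=K_\beta(\theta,\sigma_*)$. Furthermore, $\sigma_*/\theta$ is nondecreasing.
\end{lem}
\begin{proof}
1. Let $T=\tan\theta$. By \eqref{SigmaKappa} and \eqref{ProfileODE},
\be\label{SigmaODE}
\sigma_*'=\frac{1+\sigma_*^2}{q+\sigma_*^2}\Big(q\beta+(q\beta+d)\sigma_*^2-m\sigma_*T\Big).
\ee
The ratio $\varrho_*:=\sigma_*/T$ tends to $\beta$ as $\theta\rightarrow0$. At the pole, \eqref{CylPDE} gives $(m+1)\phi''=-\beta(q\beta+d)\phi$. So
$$
\lim_{\theta\rightarrow\pi/2}\varrho_*=\varrho_\infty:=\frac{m+1}{q\beta+d}.
$$
Since $\beta(q\beta+d)-m-1=(1+\beta)(q\beta-m-1)$, \eqref{BetaBounds} gives $\varrho_\infty\le\beta$. Equation \eqref{SigmaODE} becomes
\be\label{RatioODE}
(q+\varrho_*^2T^2)\,T\varrho_*'=G_\beta(\varrho_*,T^2),
\ee
where
\be\label{Gdef}
G_\beta(c,\tau):=q(\beta-c)+\big((2q\beta+d)c^2-(q+m)c-c^3\big)\tau+c^3\big((q\beta+d)c-m-1\big)\tau^2.
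\ee

If $c>\beta$, the quadratic $G_\beta(c,\cdot)$ is negative at $0$ and has positive leading coefficient. It therefore changes sign exactly once on $(0,\infty)$, from negative to positive. If $\varrho_*$ exceeded $c$ somewhere, there would be $\theta'<\theta''$ with $\varrho_*=c$ at both points and $\varrho_*'(\theta')\ge0\ge\varrho_*'(\theta'')$. This contradicts \eqref{RatioODE}. The same argument with reversed signs applies to $0<c<\varrho_\infty$. Hence $\varrho_\infty\le\varrho_*\le\beta$.

As $h(\beta)\ge m\beta$ and $q\beta+d=h(\beta)+\beta$, we have $h(\beta)\varrho_\infty\ge m$. Thus $h(\beta)\sigma_*\ge mT$, and $\kappa_*=K_\beta(\theta,\sigma_*)$.

2. The function $\sigma_*/\theta$ is greater than $\beta$, tends to $\beta$ at $0$, and tends to $\infty$ at $\pi/2$. Suppose it is not monotone. Then it takes some value $c>\beta$ at three successive points, at which its derivative is $\ge0$, $\le0$ and $\ge0$. Where $\sigma_*=c\theta$, this derivative has the sign of $\sigma_*'-c$. By \eqref{SigmaODE}, this is the sign of
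$$
q\beta+(q\beta+d)c^2\theta^2-mc\,\theta\tan\theta-c-\frac{c(q-1)}{1+c^2\theta^2}.
$$
This is a strictly concave function of $\theta^2$, because $\theta\tan\theta$ is a power series in $\theta^2$ with nonnegative coefficients. So it cannot have that sequence of signs.
\end{proof}

\subsection{A modulus of continuity}
For $\alpha<\beta$, we replace $\phi$ by a strict supersolution of \eqref{ProfileODE}. The alternatives $(a)$ and $(b)$ below correspond to our two ways of controlling radial derivatives.

\begin{prop}\label{ModulusProp}
Suppose $\lambda\in(0,1)$ and $0<\alpha\le\lambda^3\beta$. There is $\omega\in C^2([0,\pi/2])$ with $\omega(0)=0$, $\omega'(0)=1$ and $\omega'>0$ for which the functions \eqref{SigmaKappa} satisfy
\be\label{ModulusIneq}
\kappa>K_\alpha(\theta,\sigma)\quad\text{and}\quad \sigma\le\frac{\alpha}{\lambda}\tan\theta\quad\text{on } [0,\pi/2).
\ee
Moreover, each $\theta_0\in(0,\pi/2)$ has at least one of the following properties.
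\begin{enumerate}[(a)]
\item $\Gamma^2\le (\omega')^2\Big(1+\big(\sigma+\sqrt{1+2\sigma^2}\big)^2\Big)$ at $\theta_0$.
\item There are $c_1\in\R$ and $c_2>0$ such that $\omega(\theta)\le c_1+c_2\theta^\gamma$ on $[0,\pi/2]$, with equality at $\theta_0$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $\eta>0$ be small. Solve
$$
\sigma'=\alpha+\kappa\sigma,\quad \sigma(0)=0,\quad\text{with}\quad \kappa=\eta+K_\alpha(\theta,\sigma),
$$
up to the first $\theta_1>0$ at which $\sigma=\theta/\mu$. Note that $\sigma'(0)=\alpha<1/\mu$. If there is no such point, put $\theta_1=\pi/2$. Beyond $\theta_1$, continue the solution with
$$
\kappa=\max\left\{\eta+K_\alpha(\theta,\sigma),\ \frac{1-\gamma}{\theta}\right\}.
$$
If $\theta_1<\pi/2$, the left derivative of $\sigma$ at $\theta_1$ is at least $1/\mu$. This means that $\eta+K_\alpha\ge(1-\gamma)/\theta_1$ there, so $\kappa$ is continuous.

To see that $\sigma$ exists on all of $[0,\pi/2]$, consider the bounded function
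$$
\bar\sigma(\theta):=\frac{\alpha}{\lambda^2\beta}\,\sigma_*(\lambda\theta)\le\lambda\sigma_*(\lambda\theta).
$$
We have $h(\alpha)\le h(\beta)$ and $\tan\theta\ge\lambda\tan(\lambda\theta)$, and $(1+\sigma^2)/(q+\sigma^2)$ is increasing in $\sigma$. So Lemma \ref{DipoleLem} gives $K_\alpha(\theta,\bar\sigma)\le\lambda\kappa_*(\lambda\theta)$. For small $\eta$, it follows that
$$
\bar\sigma'=\frac\alpha\lambda+\lambda\kappa_*(\lambda\theta)\bar\sigma\ge\alpha+\big(\eta+K_\alpha(\theta,\bar\sigma)\big)\bar\sigma .
$$
Hence $\sigma\le\bar\sigma$ up to $\theta_1$. Suppose $\theta_1<\pi/2$. Since $\bar\sigma/\theta$ is nondecreasing, on $[\theta_1,\pi/2]$ we have $\bar\sigma/\theta\ge1/\mu$ and
$$
\bar\sigma'\ge\frac{\bar\sigma}{\theta}\ge\alpha+\frac{1-\gamma}{\theta}\,\bar\sigma .
$$
So $\bar\sigma$ remains a supersolution. We conclude that $\sigma$ exists on $[0,\pi/2]$ and
$$
\sigma\le\bar\sigma\le\frac{\alpha}{\lambda^2}\tan(\lambda\theta)\le\frac\alpha\lambda\tan\theta .
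$$
Define $\omega$ by $\omega(0)=0$ and $\omega'=\exp(-\int_0^\theta\kappa)$. Then \eqref{SigmaKappa} and \eqref{ModulusIneq} hold.

2. We claim that $(b)$ holds if $\theta_0\ge\theta_1$. On $[\theta_1,\pi/2]$ we have $\theta\kappa\ge1-\gamma$, so $\omega$ is a concave function of $\theta^\gamma$ there. On $(0,\theta_1]$ we have $\theta\omega'\ge\gamma\omega$, with equality at $\theta_1$. So $\omega\le\omega(\theta_1)(\theta/\theta_1)^\gamma$ on this interval, with tangency at $\theta_1$. Replacing $\omega$ by this power on $[0,\theta_1]$ gives a majorant of $\omega$ which is concave in $\theta^\gamma$. Its tangent line at $\theta_0^\gamma$ is the function required in $(b)$.

3. We claim that $(a)$ holds if $\theta_0\le\theta_1$ and $\eta$ is small. Let $L:=\gamma+\mu$. Since $\tan\theta\ge\lambda\sigma/\alpha\ge\alpha\sigma$ and $h-m\alpha=q\alpha L$,
$$
K_\alpha(\theta,\sigma)\le\bar K:=\alpha\sigma\big(1+L(1+\sigma^2)\big).
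$$
We also have $\sigma'\ge\alpha+K_\alpha\sigma$. Therefore
$$
K_\alpha\le\frac{K_\alpha\sigma'}{\alpha+K_\alpha\sigma}\le\frac{\bar K\sigma'}{\alpha+\bar K\sigma}
=\left(\frac{\sigma}{1+\sigma^2}+\frac{L\sigma}{(1+\sigma^2)(1+L\sigma^2)}\right)\sigma'.
$$
Write $s:=\sigma/\sqrt{1+\sigma^2}$. Integrating over $[0,\theta_0]$ gives
\be\label{SlopeBound}
\frac{1}{(\omega')^2(1+\sigma^2)}\le e^{\pi\eta}\exp\left(\int_0^{s^2}\frac{L\,dw}{1+(L-1)w}\right)\le e^{\pi\eta}e^{s^2}\big(1+(L-1)^+s^2\big)
\ee
at $\theta_0$.

Next we check that
$$
J:=\Gamma^2\big(1+(L-1)^+s^2\big)<2\quad\text{whenever}\quad 0\le\sigma\le\frac{\pi}{2\mu}.
$$
This is clear if $L\le1$. If $L>1$, then $L-1=\mu-(1-\gamma)$, and expanding the product gives
$$
J\le1+\mu s^2+\frac{1-s^2}{1+\mu}.
$$
The right side is less than $2$ exactly when $(\mu^2-1)\sigma^2<\mu$. This holds because $\sigma^2\le5/(2\mu^2)$ and $2\mu^3-5\mu^2+5\ge10/27$ for $\mu>0$.

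The maximum of $J$ over this range of $\sigma$ does not depend on $\eta$. So we may assume $e^{\pi\eta}J\le2$. As $\sigma(\theta_0)\le\theta_0/\mu$, \eqref{SlopeBound} yields
$$
\frac{\Gamma^2}{(\omega')^2(1+\sigma^2)}\le2e^{s^2}\le2+(1+2\sqrt2)s^2\le2+s^2+2s\sqrt{1+s^2}.
$$
Multiplying by $1+\sigma^2$ gives $(a)$.
\end{proof}

\begin{rem}\label{EndRem}
The function $\omega$ is concave and satisfies $\omega''(0)<0$ and $\omega'(\pi/2)>0$. The last two facts will rule out touching at coincident and at antipodal points.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two maximum principles}
\subsection{The gradient}
The first is a computation of Bernstein type. It shows that the gradient is mostly tangential at a maximum of $e^{\alpha t}|\nabla u|$.

\begin{lem}\label{BochnerLem}
Suppose $0<\alpha<1$, $u$ is a solution, and $e^{\alpha t}|\nabla u|$ has a positive local maximum at an interior point. Then $\alpha h\ge m$, and $|\nabla u|\le\Gamma|\nabla_Su|$ at that point.
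\end{lem}
\begin{proof}
We may assume $|\nabla u|=1$ at the point. Put $c=u_t$ and $s=|\nabla_Su|$ there, and let $W=\frac12|\nabla u|^2$. At the maximum,
$$
\nabla W=\nabla^2u\,\nu=-\alpha\partial_t\quad\text{and}\quad\nabla^2W\le2\alpha^2dt\otimes dt .
$$
Note that $\nabla^2u(\nu,\nu)=\nabla W\cdot\nabla u/(2W)$ nearby and that $\text{Ric}(\nu,\nu)=ms^2$. Differentiating \eqref{CylPDE} along $\nabla u$ and using Bochner's formula gives
\begin{align*}
|\nabla^2u|^2+ms^2&=\Delta W+(q-1)\big(\nabla^2W(\nu,\nu)+\alpha^2(1-2c^2)\big)+d\alpha\\
&\le(q+1)\alpha^2+d\alpha=\alpha h+2\alpha^2.
\end{align*}
By \eqref{CylPDE}, the trace of $\nabla^2u$ on $\nu^\perp$ is $(q\alpha+d)c=(h+\alpha)c$. So
$$
|\nabla^2u|^2\ge\alpha^2(c^2+2s^2)+\frac{(h+\alpha)^2c^2}{m+1}.
$$
Since $c^2+s^2=1$, these inequalities combine to give
$$
\frac{(h+\alpha)(h-m\alpha)}{m+1}\,c^2\le(\alpha h-m)s^2\le\alpha(h-m\alpha)s^2.
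$$
Hence $\alpha h\ge m$ and $c^2\le\frac{(m+1)\alpha}{q\alpha+d}s^2=(\Gamma^2-1)s^2$.
\end{proof}

\subsection{Pairs of points on a sphere}
The second principle uses doubling of variables, as in the work of Ishii and Lions \cite{IL}. Taking the modulus from a one-dimensional model in order to get a sharp bound is an idea we borrow from Andrews and Clutterbuck \cite{AC}. Here only the spherical variable is doubled, although the equation is also of second order in $t$.

\begin{prop}\label{TwoPointProp}
Let $\alpha,\lambda$ and $\omega$ be as in Proposition \ref{ModulusProp}. Assume that $\alpha h\ge m$ and that $\varrho_0:=\alpha/\lambda$ satisfies
\be\label{KeyCondition}
m(q-1)\varrho_0^2\le\big((2q+2)\alpha+d\big)\varrho_0+m.
\ee
Suppose $u$ is a solution on $(-\epsilon,\infty)\times S$ for some $\epsilon>0$, with $|\nabla u|\le\Gamma e^{-\alpha t}$ and
\be\label{TwoPoint}
u(t,\xi_1)-u(t,\xi_2)\le2e^{-\alpha t}\omega\left(\tfrac12\dist(\xi_1,\xi_2)\right)
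\ee
for all $t,\xi_1,\xi_2$. Then $|\nabla_Su|<1$ at $t=0$, and \eqref{TwoPoint} is strict for $t=0$ and $\xi_1\ne\xi_2$.
\end{prop}

The proof rests on an algebraic inequality. Given $\sigma>0$ and $\delta\in\R$, put $\sigma_1=\sigma+\delta$, $\sigma_2=\sigma-\delta$ and
\be\label{BD}
N_i:=1+q\sigma_i^2,\qquad B_i:=\frac{(q-1)\sigma_i}{N_i},\qquad D_i:=\frac{1+\sigma_i^2}{N_i}.
\ee
Let $B:=\frac12(B_1+B_2)$, $D:=\frac12(D_1+D_2)$ and $\Lambda:=D-\sqrt{D_1D_2}$. For $\theta\in(0,\pi/2)$, $T=\tan\theta$ and $\kappa\in\R$, define
\be\label{Edef}
E:=\underbrace{\alpha\sigma+2\alpha B+\frac dq(\sigma+B)-\kappa(B^2+qD^2)-mDT}_{=:E_0}\;+\;m\Lambda\frac{1+T^2}{2T}.
\ee

\begin{lem}\label{AlgLem}
Suppose $\alpha h\ge m$ and that $\varrho_0\in[\alpha,1]$ satisfies \eqref{KeyCondition}. If
$$
\sigma\le\varrho_0T,\qquad\kappa>K_\alpha(\theta,\sigma),\qquad\text{and}\qquad\delta^2\le1+2\sigma^2,
$$
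then $E<0$.
\end{lem}
\begin{proof}
1. As $E$ is strictly decreasing in $\kappa$, it suffices to show $E\le0$ when $\kappa=K_\alpha(\theta,\sigma)$. Since $0\le\Lambda\le D$, $E$ is also nonincreasing in $T$. If $h\sigma<mT$, we decrease $T$ to $h\sigma/m$. This leaves $K_\alpha$ unchanged, and the new ratio $\sigma/T=m/h$ is at most $\alpha\le\varrho_0$. So we may assume
$$
\kappa=\alpha\sigma+(1+\sigma^2)Y,\qquad Y:=\frac{h\sigma-mT}{q+\sigma^2}\ge0 .
$$

2. Let $N=1+q\sigma^2$, $y=q\delta^2$, and $\Pi=N_1N_2=(N-y)^2+4y$. Averaging \eqref{BD} gives
$$
B=\frac{(q-1)\sigma(N-y)}{\Pi},\qquad qD=1+\frac{(q-1)(N+y)}{\Pi}.
$$
Since $q\sigma^2(N-y)^2+(N+y)^2=N\Pi$, we also have
$$
q(B^2+qD^2)=1+\frac{(q-1)\big((q+1)N+2y\big)}{\Pi}.
$$
Consequently,
\begin{align*}
qE_0={}&\big[(q\alpha+d)\sigma-\kappa-mT\big]\\
&+\frac{q-1}{\Pi}\Big[(2q\alpha+d)\sigma(N-y)-\kappa\big((q+1)N+2y\big)-mT(N+y)\Big].
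\end{align*}
The first bracket equals $(q-1)Y$. The second equals
$$
-YN^2-y\big((q+3)\alpha\sigma+2mT+(q+2+3\sigma^2)Y\big).
$$
Using $\Pi-N^2=y(y+2-2q\sigma^2)$, we arrive at the identity
\be\label{MainIdentity}
\Pi E_0=-(q-1)\delta^2\Big[(q+3)\alpha\sigma+2mT+Y\big(q(1-\delta^2)+(2q+3)\sigma^2\big)\Big].
\ee

Put $\varrho:=\sigma/T\le\varrho_0$ and $w:=\min\{\delta^2,1\}$. The hypothesis on $\delta$ implies
$$
q(1-\delta^2)+(2q+3)\sigma^2\ge(1-w)(q+\sigma^2).
$$
Therefore
\be\label{Gain}
\Pi E_0\le-(q-1)\delta^2T\,\ell(w),\qquad\ell(w):=(q+3)\alpha\varrho+2m+(h\varrho-m)(1-w).
\ee

3. We have $\Lambda=\frac12(\sqrt{D_1}-\sqrt{D_2})^2$ and $D_1-D_2=-4(q-1)\sigma\delta/\Pi$. So $\Pi\Lambda=8(q-1)^2\sigma^2\delta^2/\Sigma^2$, where
$$
\Sigma:=\sqrt{(1+\sigma_1^2)N_2}+\sqrt{(1+\sigma_2^2)N_1}.
$$
Let $M:=\frac12(|\sigma_1|+|\sigma_2|)=\max\{\sigma,|\delta|\}$. The triangle inequality in $\R^3$ gives
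$$
\Sigma\ge\big|(1,|\sigma_1|,\sqrt q|\sigma_2|)\big|+\big|(1,|\sigma_2|,\sqrt q|\sigma_1|)\big|\ge2\sqrt{1+(q+1)M^2}.
$$
As $\sigma^2(1+T^2)/T^2=\varrho^2+\sigma^2\le\varrho^2+M^2$, we obtain
\be\label{Loss}
\Pi\,m\Lambda\frac{1+T^2}{2T}\le(q-1)\delta^2T\,g(M^2),\qquad g(v):=m(q-1)\frac{\varrho^2+v}{1+(q+1)v}.
\ee

4. By \eqref{Gain} and \eqref{Loss}, it remains to show $g(M^2)\le\ell(w)$. If $(q+1)\varrho^2\le1$, then $g\le m\le\ell(w)$. Otherwise $g$ is convex and nonincreasing on $[0,\infty)$, so $g(M^2)\le g(w)$. Since $\ell$ is affine, we only need to compare $g$ and $\ell$ at $0$ and $1$. As $\varrho\le1$, we have $g(1)\le2m\le\ell(1)$. The inequality $g(0)\le\ell(0)$ is \eqref{KeyCondition} with $\varrho$ in place of $\varrho_0$. It holds at $\varrho=0$ and $\varrho=\varrho_0$, and so in between by convexity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TwoPointProp}]
1. Suppose $|\nabla_Su(0,\xi_0)|\ge1$. Then $u$ is smooth near this point. Along the unit speed great circle $\xi(\theta)$ through $\xi_0$ in the direction of $\nabla_Su$,
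$$
u(0,\xi(\theta))-u(0,\xi(-\theta))\ge2\theta+O(\theta^3)
$$
as $\theta\rightarrow0^+$. This contradicts \eqref{TwoPoint}, since $\omega'(0)=1$ and $\omega''(0)<0$.

2. Now suppose equality holds in \eqref{TwoPoint} at $t=0$ for some $\xi_1\ne\xi_2$. Put $P_i=(0,\xi_i)$ and $\theta_0=\frac12\dist(\xi_1,\xi_2)$. Since $\omega'(\pi/2)>0$, the right side of \eqref{TwoPoint} has a concave corner at antipodal pairs. A $C^1$ function cannot touch it from below there, so $\theta_0<\pi/2$. Below, $\sigma$, $\kappa$, $T$ and $b:=\omega'>0$ are evaluated at $\theta_0$.

Let $u_1=u$ and $u_2=-u$. Let $e_i$ be the outward unit tangent at $\xi_i$ to the shortest arc joining $\xi_1$ and $\xi_2$. The first order conditions give
$$
\nabla u_i(P_i)=b(-\sigma_i\partial_t+e_i),\qquad\sigma_1=\sigma+\delta,\quad\sigma_2=\sigma-\delta,
$$
for some $\delta\in\R$. In particular, $u$ is smooth near $P_1$ and $P_2$.

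3. We claim that $\delta^2\le1+2\sigma^2$. The gradient bound at $P_1$ and $P_2$ gives
$$
b^2\big(1+(\sigma+|\delta|)^2\big)\le\Gamma^2.
$$
This proves the claim if $\theta_0$ has property $(a)$ of Proposition \ref{ModulusProp}.

Suppose $\theta_0$ has property $(b)$. On $[0,\infty)\times S$, define
$$
v:=u(P_1)-u,\qquad R:=\sqrt{t^2+\dist(\xi_1,\xi)^2},\qquad V:=2c_1+2c_2(R/2)^\gamma .
$$
Then $v\le V$ at $t=0$, with equality at $P_2$. Moreover, $v$ is bounded and $V\rightarrow\infty$ as $t\rightarrow\infty$.

If $v-V$ were positive somewhere, it would have a maximum at a point with $t>0$. There $\xi\ne-\xi_1$, since $V$ has a concave corner along that ray. So $V$ is smooth near the point, $\nabla v=\nabla V\ne0$, and $\nabla^2v\le\nabla^2V$. Now $\Delta R\le(m+1)/R$ and $q(1-\gamma)=m+1$. Writing $V'$ and $V''$ for derivatives in $R$, we find
$$
\Delta V+(q-1)\nabla^2V(\nu,\nu)-dV_t\le qV''+\frac{m+1}{R}V'-\frac{d\,t}{R}V'=-\frac{d\,t}{R}V'<0.
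$$
This contradicts \eqref{CylPDE} for $v$.

Hence $v\le V$, and $-b\sigma_2=v_t(P_2)\le V_t(P_2)=0$. The same argument with $v=u-u(P_2)$ and the points interchanged gives $\sigma_1\ge0$. So $|\delta|\le\sigma$, which proves the claim.

4. Let $f_1,\dots,f_m$ be an orthonormal basis of the orthogonal complement of $\xi_1,\xi_2$ in $\R^n$. We multiply equation \eqref{CylPDE} for $u_i$ at $P_i$ by $D_i$, which makes the coefficient of $\partial_t^2$ equal to $1$ at both points. Since $B_i^2+qD_i^2=(q+\sigma_i^2)/N_i$ and $qD_i\sigma_i=\sigma_i+B_i$, the result is
\be\label{Factored}
H_i(\partial_t-B_ie_i)+qH_i(D_ie_i)+\sum_{j=1}^mH_i\big(\sqrt{D_i}f_j\big)=-\frac dq\,b(\sigma_i+B_i).
\ee
Here $H_i(X):=\nabla^2u_i(P_i)(X,X)$.

Each term on the left gives a pair of vectors, one at $P_1$ and one at $P_2$, with the same $t$ component. So \eqref{TwoPoint} continues to apply when the two points move along the corresponding geodesics. For the first two pairs, $\frac12\dist$ changes at the constant rates $-B$ and $D$. The second order conditions are
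\begin{align*}
\frac12\sum_{i}H_i(\partial_t-B_ie_i)&\le b\big(\alpha\sigma+2\alpha B-\kappa B^2\big),\\
\frac12\sum_{i}H_i(D_ie_i)&\le-b\kappa D^2.
\end{align*}
For the pair $\sqrt{D_i}f_j$, the cosine of the distance at time $s$ is
$$
\cos(\sqrt{D_1}s)\cos(\sqrt{D_2}s)\cos2\theta_0+\sin(\sqrt{D_1}s)\sin(\sqrt{D_2}s).
$$
Differentiating twice at $s=0$ gives
\be\label{Transverse}
\frac12\sum_iH_i\big(\sqrt{D_i}f_j\big)\le b\,\frac{D\cos2\theta_0-\sqrt{D_1D_2}}{\sin2\theta_0}=b\left(-DT+\Lambda\frac{1+T^2}{2T}\right).
\ee
We average \eqref{Factored} over $i$ and insert these three bounds. The result is $E\ge0$, with $E$ as in \eqref{Edef}. Since $\alpha\le\varrho_0\le\lambda^2\beta<1$, this contradicts Lemma \ref{AlgLem}.
\end{proof}

\begin{rem}
The restriction on the dimension enters only through \eqref{KeyCondition}. When $\delta\neq0$, each of the $n-2$ transverse directions contributes a positive term $\Lambda$ in \eqref{Transverse}, and these must be absorbed by \eqref{MainIdentity}.
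\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantitative flatness}
We first prove an estimate for solutions which are already known to decay. Its constant does not depend on the exponent, and this will allow us to reach the endpoint $\hat\beta$.

\begin{prop}\label{AprioriProp}
Let $0<\alpha<\hat\beta$, and let $I$ be $[0,\infty)$ or $\R$. Suppose $u$ is a solution on a neighborhood of $I\times S$ and
$$
F:=\sup_{I\times S}e^{\alpha t}|\nabla u|<\infty.
$$
Put $F_0:=\max_{t=0}|\nabla u|$ if $I=[0,\infty)$, and $F_0:=0$ if $I=\R$. Then
$$
\osc_{\{t\}\times S}u\le\pi F_0e^{-\alpha t},\quad t\in I.
$$
\end{prop}
\begin{proof}
1. Suppose $t_j\in I$ stays a positive distance from $\partial I$, and fix $\xi_0\in S$. By \eqref{Interior}, a subsequence of
$$
e^{\alpha t_j}\big(u(t_j+t,\xi)-u(t_j,\xi_0)\big)
$$
converges in $C^1_{\text{loc}}((-\epsilon,\infty)\times S)$ for some $\epsilon>0$. The limit $v$ is a solution with $|\nabla v|\le Fe^{-\alpha t}$. We call $v$ a limit along $(t_j)$.

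2. The conclusion is clear if $F\le F_0$, so assume $F>F_0$. A maximizing sequence for $F$ then stays away from $\partial I$. If $v$ is a limit along it, $e^{\alpha t}|\nabla v|$ attains the value $F$ at $t=0$. Lemma \ref{BochnerLem} gives $\alpha h\ge m$ and
\be\label{FBound}
F\le\Gamma\sup_{I\times S}e^{\alpha t}|\nabla_Su|.
\ee

Inequality \eqref{AdmOne} says $\alpha h(\alpha)\le m$, so it fails at $\hat\beta>\alpha$. Hence \eqref{AdmTwo} holds at $\hat\beta$, and it holds strictly at $\alpha$. This is the strict form of \eqref{KeyCondition} with $\varrho_0=\alpha$. We can therefore choose $\lambda<1$ so close to $1$ that $\alpha\le\lambda^3\beta$ and \eqref{KeyCondition} holds for $\varrho_0=\alpha/\lambda$.

3. Let $\omega$ be given by Proposition \ref{ModulusProp}, and set
$$
Q:=\sup_{t\in I,\ \xi_1\ne\xi_2}\frac{e^{\alpha t}\big(u(t,\xi_1)-u(t,\xi_2)\big)}{2\omega\left(\frac12\dist(\xi_1,\xi_2)\right)}.
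$$
By concavity, $\theta/\omega(\theta)\le\pi/(2\omega(\pi/2))$, so $Q$ is finite. Since $\omega'(0)=1$, \eqref{FBound} gives $F\le\Gamma Q$. We claim that
$$
Q\le\frac{\pi F_0}{2\omega(\pi/2)}.
$$
If not, a maximizing sequence for $Q$ stays away from $\partial I$. Let $v$ be a limit along it. Then $v/Q$ satisfies the hypotheses of Proposition \ref{TwoPointProp}. We may assume the maximizing pairs converge in $S\times S$. If their limits are distinct, $v/Q$ gives equality in \eqref{TwoPoint} at $t=0$. If they coincide, $C^1$ convergence gives a point at $t=0$ with $|\nabla_Sv|\ge Q$. Both are impossible, which proves the claim.

Finally, $\osc_{\{t\}\times S}u\le2Q\,\omega(\pi/2)e^{-\alpha t}\le\pi F_0e^{-\alpha t}$.
\end{proof}

To remove the decay assumption, we start from \eqref{HSDecay} and raise the exponent by rescaling. A rescaling argument of this type was used in \cite{HLL}.

\begin{proof}[Proof of Theorem \ref{mainThm}, with $\hat\beta$ in place of $\beta$ and any $n\ge2$]
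1. For a bounded solution $u$ on $(0,\infty)\times S$, let $O_u(t)$ be its oscillation on $(t,\infty)\times S$. By Corollary 4.2 of \cite{HS2}, this equals the oscillation on $\{t\}\times S$ when $t>0$. Let $a$ be the supremum of the exponents $\alpha$ for which there is a constant $C$ with
\be\label{OscDecay}
O_u(t)\le Ce^{-\alpha t}O_u(0)\quad\text{for all } t\ge0\text{ and all such } u.
\ee
By Theorem 1.2 of \cite{HS2}, which is \eqref{HSDecay}, we have $a>0$.

Let $0<\alpha<\min\{a,\hat\beta\}$. By \eqref{Interior}, $e^{\alpha t}|\nabla u|$ is bounded on $[t_0,\infty)\times S$ for each $t_0>0$. Proposition \ref{AprioriProp} gives
\be\label{OscExplicit}
O_u(t)\le\pi e^{-\alpha(t-t_0)}\max_{\{t_0\}\times S}|\nabla u|,\quad t\ge t_0>0.
\ee
By continuity in $\alpha$, this also holds for $\alpha=\min\{a,\hat\beta\}$. Taking $t_0=1$ and using \eqref{Interior} again, we obtain \eqref{OscDecay} for $\alpha=\min\{a,\hat\beta\}$ with a constant $C_0=C_0(n,p)$.

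2. Suppose $a<\hat\beta$. For each $j\in\N$ there is a bounded solution $u_j$ with
$$
O_{u_j}(j)>\tfrac12e^{-aj}O_{u_j}(0),
$$
since otherwise iteration would give \eqref{OscDecay} with exponent $a+(\log2)/j$. Step 1 also gives $O_{u_j}(j)\le C_0e^{-aj/2}O_{u_j}(j/2)$. So $O_{u_j}(0)<2C_0e^{aj/2}O_{u_j}(j/2)$. Set
$$
v_j(t,\xi):=\frac{u_j(t+j/2,\xi)-u_j(j/2,\xi_0)}{O_{u_j}(j/2)}.
$$
Then $O_{v_j}(t)\le2C_0^2e^{-at}$ for $t>-j/2$, and $v_j$ has oscillation $1$ on $\{0\}\times S$. By \eqref{Interior}, a subsequence converges to a solution $v$ on $\R\times S$. The function $e^{at}|\nabla v|$ is bounded, and $v$ has oscillation $1$ on $\{0\}\times S$. This contradicts Proposition \ref{AprioriProp} with $I=\R$.

3. Hence \eqref{OscDecay} and \eqref{OscExplicit} hold with $\alpha=\hat\beta$. The first of these, together with \eqref{Interior}, gives \eqref{SharpDecay}. The second is \eqref{ExplicitDecay}.
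\end{proof}

The minimizers which solve \eqref{Multipole} lie between the least and greatest of their prescribed values (Lemma 5.4 of \cite{HS2}). After rescaling, we obtain a bound which does not depend on the number or arrangement of the poles.

\begin{cor}
Suppose $2\le n\le6$ and that $u$ minimizes $\int_{\R^n}|Du|^pdx$ subject to $u(x_i)=a_i$, where $x_1,\dots,x_N\in\overline{B_R}$ are distinct. Then
$$
|u(x)-u(\infty)|+|x||Du(x)|\le A\max_{i,j}|a_i-a_j|\left(\frac{R}{|x|}\right)^{\beta},\quad|x|\ge2R,
$$
where $A$ depends only on $n$ and $p$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isolated singularities}
We will use two classical facts. The first is Serrin's Harnack inequality \cite{Ser64}: a nonnegative $p$-harmonic function on $\{r<|x|<4r\}$ satisfies
\be\label{Harnack}
\max_{|x|=2r}u\le C(n,p)\min_{|x|=2r}u .
\ee
The second is due to Kichenassamy and V\'eron (Theorem 1.1 and Remark 1.6 of \cite{KV}). For $p>n$, a bounded $p$-harmonic function on a punctured ball extends to a continuous $W^{1,p}_{\text{loc}}$ function with $-\Delta_pu=c\delta_0$. So we only need to show that $u$ is bounded near $0$.

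\begin{proof}[Proof of Theorem \ref{SingThm}, with $\hat\beta$ in place of $\beta$ and any $n\ge2$]
1. A bound on one side is enough. Indeed, suppose $u\ge0$ in $B_1\setminus\{0\}$. Since $1-|x|^\gamma$ is $p$-harmonic away from $0$, comparison gives
$$
u(x)\ge(1-|x|^\gamma)\min_{|y|=r}u(y),\quad r\le|x|\le1.
$$
So these minima stay bounded as $r\rightarrow0$, and $u$ is bounded by \eqref{Harnack}.

2. Suppose $u$ is unbounded both above and below in $B_1\setminus\{0\}$. By the minimum principle on annuli, $\min_{|x|=r}u\le0$ for all small $r$. Let $k:=\max_{|x|=1}|u|$. By hypothesis, there are $r_j\rightarrow0$ such that
$$
k_j:=k+\max_{|x|=r_j}u^-\quad\text{satisfies}\quad r_j^{\hat\beta}k_j\rightarrow0.
$$
We have $u+k_j\ge0$ for $r_j\le|x|\le1$. So \eqref{Harnack} gives $|u|\le Ck_j$ on $|x|=2r_j$ for large $j$.

Let $v_j$ be a $p$-harmonic function on $|x|>2r_j$ with $v_j=u$ on $|x|=2r_j$ and $|v_j|\le Ck_j$. It can be obtained as a limit of solutions on larger and larger annuli which vanish on the outer sphere. By the decay estimate of the previous section,
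$$
|v_j(x)-v_j(\infty)|\le\epsilon_j|x|^{-\hat\beta},\quad|x|>2r_j,
$$
where $\epsilon_j:=ACk_j(2r_j)^{\hat\beta}\rightarrow0$.

3. After passing to a subsequence, the numbers $v_j(\infty)$ are all nonnegative or all nonpositive. In the first case,
$$
u\ge v_j-v_j(\infty)-k-\epsilon_j
$$
on both boundary spheres of $\{2r_j<|x|<1\}$, and hence inside. Thus $u(x)\ge-k-\epsilon_j-\epsilon_j|x|^{-\hat\beta}$ there. Sending $j\rightarrow\infty$ gives $u\ge-k$ in $B_1\setminus\{0\}$. In the second case, the same reasoning gives $u\le k$. Either conclusion contradicts the assumption of step 2.
\end{proof}

This completes the proof of Theorem \ref{HighThm} $(i)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous solutions}
For homogeneous solutions, we can remove the mismatch $\delta$ by using a geometric mean in place of a difference. Condition \eqref{KeyCondition} is then not needed.

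\begin{proof}[Proof of Theorem \ref{HighThm} $(ii)$]
Suppose $u=e^{-\alpha t}f(\xi)$ is a nonzero solution with $0<\alpha<\beta$. A bounded positive solution on an exterior domain has a positive limit (Proposition 2.7 of \cite{HS2}). Together with the strong maximum principle, this shows that $f$ changes sign. Take $\omega$ from Proposition \ref{ModulusProp} with $\lambda^3=\alpha/\beta$, and set
$$
Q:=\sup_{f(\xi_1)>0>f(\xi_2)}\frac{\sqrt{-f(\xi_1)f(\xi_2)}}{\omega\left(\frac12\dist(\xi_1,\xi_2)\right)}.
$$
The numerator is at most $\frac12(f(\xi_1)-f(\xi_2))$, so $0<Q<\infty$.

Suppose a maximizing sequence of pairs converges to a single point $\xi_0$. Then $f(\xi_0)=0$ and $|\nabla_Sf(\xi_0)|\ge Q$, so $f$ is smooth near $\xi_0$. For the pair at signed distances $\pm\theta$ from $\xi_0$ in the direction of the gradient, the numerator is at least $Q\theta+O(\theta^3)$. This exceeds $Q\omega(\theta)$ for small $\theta$, which is impossible. So the supremum is attained at a pair with $\theta_0=\frac12\dist(\xi_1,\xi_2)>0$. As in the proof of Proposition \ref{TwoPointProp}, $\theta_0<\pi/2$.

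We use the notation of that proof, but now with $u_i:=\omega(\theta_0)u/f(\xi_i)$. Then
$$
\log u_1(0,\zeta_1)+\log u_2(0,\zeta_2)\le2\log\omega\left(\tfrac12\dist(\zeta_1,\zeta_2)\right)
$$
near $(\xi_1,\xi_2)$, with equality at this pair. The first order conditions and homogeneity give
$$
\nabla u_i(P_i)=b(-\sigma\partial_t+e_i),\qquad H_i(\partial_t)=b\alpha\sigma,\qquad\nabla^2u_i(P_i)(\partial_t,e_i)=-\alpha b.
$$
In the second order conditions, the squares of the first derivatives cancel. We are left with
$$
\frac12\sum_iH_i(e_i)\le-b\kappa\quad\text{and}\quad\frac12\sum_iH_i(f_j)\le-bT.
$$
Averaging \eqref{CylPDE} over the two points now gives
$$
\kappa\le\alpha\sigma+\frac{1+\sigma^2}{q+\sigma^2}(h\sigma-mT),
$$
which contradicts \eqref{ModulusIneq}.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dimension six}
Let $n=6$, so that $m=4$ and $q=d+5$. Inequality \eqref{AdmTwo} says that $\alpha\le a$, where $a\in(\frac12,1)$ is the positive root of $(2d+4)a^2=da+4$. We must show that $\beta\le a$. Note that
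$$
d=\frac{4(1-a^2)}{a(2a-1)}\quad\text{and}\quad(2q-1)a-q-4=\frac{(1-a)(4-5a)}{a}.
$$
If $a\le\frac45$, then $a\ge(q+4)/(2q-1)\ge\beta$ by \eqref{BetaBounds}. So assume $a>\frac45$, which means $d<3$.

Let $G_a$ be \eqref{Gdef} with $a$ in place of $\beta$, and write $G_a(c,\tau)=q(a-c)+g_1(c)\tau+g_2(c)\tau^2$. Direct computation gives
$$
g_1(a)=-k,\qquad k:=(1-a^2)(5a-4)\in\left(0,\tfrac{9}{25}\right),
$$
and
$$
g_2(a)=\frac{a^3(9-6a)}{(2a-1)(5a-4)}\,k\ge a^3(9-6a)k>2k.
$$
The functions $g_1$ and $g_2$ are convex on $[\frac34,1]$, and
$$
g_1'(a)\le3q+2d-7\le3q,\qquad g_2'(a)\le4(q+d)-15\le6q .
$$

Define
$$
\psi(\theta):=a-z,\qquad z:=\frac{k}{3q}\sin^2\theta=\frac{k}{3q}\cdot\frac{\tau}{1+\tau},\qquad\tau=T^2.
$$
Then $\psi>\frac34$ and $T\psi'=-2z$. By convexity, $g_1(\psi)\ge-k-3qz$ and $g_2(\psi)>2k-6qz\ge0$. Consequently,
$$
G_a(\psi,\tau)-(q+\psi^2\tau)T\psi'\ge3qz(1-\tau-2\tau^2)+k\tau(2\tau-1)=0.
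$$

Suppose $\beta>a$. Then $G_\beta>G_a$, so $\psi$ is a strict subsolution of \eqref{RatioODE}. It also starts below $\varrho_*$. Hence $\psi<\varrho_*$ on $(0,\pi/2)$, and $\psi(\pi/2)\le\varrho_\infty$. On the other hand, $g_2(\psi(\pi/2))>0$ means that
$$
\psi(\pi/2)>\frac{5}{qa+d}>\frac{5}{q\beta+d}=\varrho_\infty .
$$
This contradiction shows that $\beta\le a$, and so $\hat\beta=\beta$.

\end{document}
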